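\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sk}{\mathbb{S}}
\newcommand{\Fk}{\mathbb{F}}
\newcommand{\pop}{\operatorname{pop}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\cond}{\operatorname{if}}
\newcommand{\Step}{\operatorname{Step}}
\newcommand{\Iter}{\operatorname{Iter}}
\newcommand{\Simul}{\operatorname{Sim}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\Middle}{\operatorname{Mid}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}
\title{Rational Sequences of Level $k$:\\ a Characterisation for Every $k\geq 4$}
\author{Claude}
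\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fratani and S\'enizergues classified sequences of numbers by the level $k$ of the iterated pushdown automata that compute them. Levels 2 and 3 correspond to linear and to polynomial recurrences. We characterise the rational sequences of every level $k\geq 4$. They are exactly the sequences computed, in $(k-4)$-fold exponential space, by a Turing machine that operates on a stack of integers without ever testing them. We also prove the following:\\
- the rational sequences of finite level are exactly the Kalm\'ar elementary ones, and the hierarchy is strict already on sequences of zeros and ones;\\
- the rational sequences of level $k\geq4$ are closed under convolution, whereas level 3 is not;\\
- it is undecidable whether a sequence of level 4 has level 3.
\end{abstract}

\noindent{\bf Keywords:} Iterated pushdown automata; recurrent sequences; elementary functions; convolution.

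\section{Introduction}
A pushdown automaton of level $k$ works on pushdowns nested $k$ times. The model goes back to \cite{Gre70,Mas74} and is studied in depth in \cite{Dam82,EV86,Eng91}. Fratani and S\'enizergues \cite{FS06} used it to compute numbers. The automaton starts with $n$ in its innermost pushdown, and the $n$-th term of the sequence is the number of letters that it reads while emptying its store. The index may also be a word over an alphabet $A$ \cite{Sen07}. We write $\Sk_k(A)$ for the resulting class of sequences of natural numbers. The \emph{rational} sequences of level $k$ are the quotients $(a-b)/(a'-b')$ with $a,b,a',b'\in\Sk_k(A)$. They form the class $\Fk_k(A)$.

Level 2 is described by linear recurrences \cite{FMS14} and level 3 by polynomial recurrences \cite{FS06,Sen07,Sen23}. In particular, equality is decidable in $\Fk_3(A)$. For the rational sequences of higher level, closure properties were known, together with examples such as $n^n$. The paper \cite{Sen23} ends by asking, among other things, whether the levels $k\geq 3$ are closed under convolution and whether the level of a sequence can be minimised.

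We describe all the classes $\Fk_k(A)$ with $k\geq 4$. A \emph{calculator} is a Turing machine with integer registers and a stack of integers. It can add, subtract and multiply these integers, but it cannot test them. Its result is the quotient of two registers. Let $\exp_j$ denote the $j$-fold exponential.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\it For $k\geq 4$ and $u:A^*\to\QQ$, the following are equivalent:\\
1- $u\in\Fk_k(A)$;\\
2- $u(w)$ is a quotient of differences of polynomials, defined by recurrences with substitution, taken at the index $\exp_{k-4}(c|w|+c)$ for a constant $c$ and evaluated at the number coding $w$;\\
3- $u$ is computed by a calculator in space $\exp_{k-4}(O(|w|))$.}
\medskip

The classes $\Sk_k(A)$ have the modular behaviour of finite automata: a sequence of any level, indexed by integers, is ultimately periodic modulo every integer (Example \ref{ex:primes}). The theorem shows that, from level 4 on, a single final division removes this restriction. The class $\Fk_4(A)$ contains everything that is computable in linear space, for instance the sequence of prime numbers. The union of the classes $\Fk_k(A)$ is the class of all elementary rational sequences (Corollary \ref{cor:elem}).

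We then turn to the two questions of \cite{Sen23}. The classes $\Fk_k(A)$, $k\geq4$, are closed under convolution, but the convolution of $n!$ and $2^{2^n}$ is not even in $\Fk_3$ (Theorem \ref{thm:conv}). This example also answers Question 1 of Bell and Sun \cite{BS26} in characteristic zero. Level minimisation is undecidable (Theorem \ref{thm:min}).

Each direction of the main theorem has its own difficulty. A run of level $k$ is two exponentials too long to be followed by the calculator, so it must be replaced by a shallow recursion on polynomial maps. Conversely, the automaton has no work tape and cannot compare numbers. We replace comparisons by interpolation polynomials, an idea that comes from the undecidability proofs of \cite{BPS18,XS26}. The proofs do not use the decomposition theorems of \cite{Sen07,Sen23}.

\section{Preliminaries}
\subsection{Notation}
A \emph{sequence} is a map $A^*\to\QQ$, where $A=\{1,\dots,\alpha\}$ is a finite alphabet. When $\alpha=1$ we identify $A^*$ with $\NN$ and omit $A$ from the notation. We code words by numbers: $\nu(\varepsilon)=0$ and $\nu(aw)=a+(\alpha+1)\nu(w)$.

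Let $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. For integers $k\geq4$ and $c\geq1$ put
$$m_{k,c}(n)=\exp_{k-4}(cn+c).$$
Every constant multiple of $m_{k,c}$ is bounded by some $m_{k,c'}$. If $k\geq5$, so is every constant power of $m_{k,c}$. Note also that $m_{k,c}(n)>n$ and $2^{m_{k,c}}=m_{k+1,c}$.

\subsection{Pushdown automata of level $k$}
Let $\Gamma$ be a finite alphabet. The only \emph{$0$-store} is $\varepsilon$. A \emph{$(j+1)$-store} is a finite list of \emph{cells} $\gamma[s]$, where $\gamma\in\Gamma$ and the \emph{content} $s$ is a $j$-store. We write $\gamma$ for a cell of a $1$-store.

In a $k$-store the outermost cells have \emph{level} 1, the cells in their contents have level 2, and so on. The \emph{top} cell of level 1 is the leftmost one. The top cell of level $j+1$ is the leftmost cell in the content of the top cell of level $j$. The word $\tp(s)$ lists the symbols of the top cells of $s$. It is shorter than $k$ when an empty list is met.

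The operation $\pop_j$ deletes the top cell of level $j$. For $h=h_1\cdots h_l\in\Gamma^+$, the operation $\push_j(h)$ replaces this cell $\gamma[s]$ by $h_1[s]\cdots h_l[s]$. Both do nothing if there is no top cell of level $j$.

A \emph{$k$-automaton} has a finite set of states $Q$ and a partial transition map
$$\delta(q,\tau)=(\beta,q',\op),\qquad \tau\in\Gamma^+,\ |\tau|\leq k,\ \beta\in\{0,1\}.$$
If $\tp(s)=\tau$, it moves from $(q,s)$ to $(q',\op(s))$ at \emph{cost} $\beta$. A run is \emph{blocked} if the store is not empty and no move applies. These are the strongly deterministic automata of \cite{Sen23} over a one-letter terminal alphabet, the cost being the number of letters read.

\begin{definition}
A sequence $f:A^*\to\NN$ belongs to $\Sk_k(A)$ if there are a $k$-automaton with $A\subseteq\Gamma$, a state $q_0$ and symbols $\gamma_1,\dots,\gamma_{k-1}$ such that, for every $w$, the run from $(q_0,\gamma_1[\gamma_2[\cdots\gamma_{k-1}[w]\cdots]])$ reaches $(q_0,\varepsilon)$ with total cost $f(w)$.

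The class $\Fk_k(A)$ consists of the sequences $(a-b)/(a'-b')$, where $a,b,a',b'\in\Sk_k(A)$ and $a'(w)\neq b'(w)$ for all $w$.
\end{definition}

In \cite{Sen23} these classes are written $\Sk_k(A^*,\NN)$ and $\mathcal F(\Sk_k(A^*,\NN))$, and each symbol must occur at one level only. That condition is met by tagging symbols with their level. We have $\Sk_k(A)\subseteq\Sk_{k+1}(A)$: enclose the store in one more cell, and pop this cell when it becomes empty.

\subsection{Recurrences with substitution}
\begin{definition}
A \emph{system of substitution relations} over a ranked alphabet $\Sigma$ is a finite set of symbols $P$, each with an arity $r\geq0$ and two terms in the variables $X_1,\dots,X_r$: a term $\theta^0_P$ over $\Sigma$, and a term $\theta_P$ over $\Sigma$ and the symbols of the system. It defines terms $P^{(i)}$ over $\Sigma$. We set $P^{(0)}=\theta^0_P$, and $P^{(i+1)}$ is obtained from $\theta_P$ by interpreting every symbol $P'$ as $P'^{(i)}$.
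\end{definition}

When $\Sigma=\{0,1,+,\times\}$ we speak of a system \emph{over $\NN$} and read the $P^{(i)}$ as polynomials. For example, $P^{(0)}(X)=X^2$ and $P^{(i+1)}(X)=P^{(i)}(P^{(i)}(X))$ give $P^{(i)}(X)=X^{2^{2^i}}$. If all arities are $0$, the system is an ordinary polynomial recurrence.

\subsection{Calculators}
\begin{definition}
A \emph{calculator} is a deterministic Turing machine with a read-only input tape and a work tape. It also has finitely many integer registers $r_1,r_2,\dots$, initially $0$, and a stack of integers, initially empty. At each step it may execute one of the instructions
$$r:=0,\quad r:=1,\quad r:=r'+r'',\quad r:=r'-r'',\quad r:=r'r'',\quad \push r,\quad \pop r.$$
Its moves do not depend on the registers or on the stack.

It \emph{computes $u$ in space $m$} if, on every input $w$, it uses at most $m(|w|)$ cells of the work tape and at most $m(|w|)$ cells of the stack, never pops the empty stack, and halts with $r_2\neq0$ and $r_1/r_2=u(w)$.
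\end{definition}

A stack cell holds an integer of any size. The control is an ordinary Turing machine, so a calculator working in space $m>n$ halts within $2^{O(m)}$ steps. By counting the stack height on the work tape, we can make it halt with an empty stack.

\section{Rational sequences of level $k\geq 4$}
\begin{theorem}\label{thm:main}
For $k\geq4$ and $u:A^*\to\QQ$, the following are equivalent:\\
1- $u\in\Fk_k(A)$.\\
2- There are an integer $c\geq1$ and a system of substitution relations over $\NN$, containing unary symbols $P_1,\dots,P_4$, such that for every $w\in A^*$
$$u(w)=\frac{P_1^{(m)}(x)-P_2^{(m)}(x)}{P_3^{(m)}(x)-P_4^{(m)}(x)},\qquad\text{where } m=m_{k,c}(|w|),\ x=\nu(w).$$
3- For some $c\geq1$, a calculator computes $u$ in space $m_{k,c}$.
\end{theorem}

We prove $(1)\Rightarrow(3)$ in \S\ref{sub:ages}--\ref{sub:tables}, then $(3)\Rightarrow(2)$ in \S\ref{sub:programs}--\ref{sub:tests}, and $(2)\Rightarrow(1)$ in \S\ref{sub:back}. All the constructions are effective.

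\paragraph{General idea.}
The effect of a list of cells of level 3 on the cost of a run can be recorded in a vector of integers of fixed dimension. One more cell of level 3 transforms this vector by a polynomial map. These maps obey a recursion of depth $m_{k,c}(n)$, which a calculator can carry out.

In the other direction, the run of a calculator is reorganised as a recursion of depth $O(m)$ that tests only numbers of $O(m)$ bits. A test on $i$ bits is a polynomial of degree $2^i$, and $i$ substitution steps produce this polynomial. Finally, three levels of pushdown evaluate a system of substitution relations, while the other $k-3$ levels count its steps.

\subsection{Ages of cells}\label{sub:ages}
In this subsection and the next, fix $k\geq3$ and a $k$-automaton computing $f\in\Sk_k(A)$. Let $b\geq1$ bound the length of the words that it pushes.

We first add bottom markers. Let $\bot$ be a new symbol, $e_0=\varepsilon$ and $e_{j+1}=\bot[e_j]$. For each $j<k$, append $e_{k-j}$ to the content of every cell of level $j$ of the original initial store, and call the result $s_w$. Apply the former transition $\delta(q,\tau)$ on the top word $\tau\bot^{k-|\tau|}$, replacing an operation of level greater than $|\tau|$ by one that changes nothing. The run from $s_w$ copies the former run. We may thus assume that \emph{$\delta$ is defined only on words of length $k$}.

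Give every cell an \emph{age}, initially $0$. A move first adds $1$ to the ages of the $k$ top cells and then performs its operation. The cells created by $\push_j(h)$ inherit the age of the cell they replace, and the cells copied inside them keep their ages. We regard the whole store as a cell of level $0$, whose age is the number of moves made.

\begin{lemma}\label{lem:potential}
Let $0\leq j<k$. Suppose that initially each cell of level $j$ contains at most $\ell$ cells of level $j+1$. As long as the ages at level $j+1$ do not exceed $d$, the ages at level $j$ do not exceed $\ell(b+1)^d$.
\end{lemma}
\begin{proof}
Define the weight of a cell of level $j$ as its age plus $\sum (b+1)^{d-a}$, where $a$ runs over the ages of the cells of level $j+1$ that it contains. Initially the weight is at most $\ell(b+1)^d$. When the age of the cell increases by $1$, one term $(b+1)^{d-a}$ is replaced by at most $b$ terms $(b+1)^{d-a-1}$, so the sum decreases by at least $1$. Copies of a cell have its weight. Hence no weight ever exceeds $\ell(b+1)^d$.\qed
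\end{proof}

\begin{lemma}\label{lem:kappa}
There is a constant $\kappa$ such that, in every run that empties the store, the ages at level $k$ are at most $\kappa$.
\end{lemma}
\begin{proof}
Give each cell of level $k$ a \emph{credit} $d\in\NN$, and treat the credit as the content of the cell. A move first takes $1$ from the credit of the top cell of level $k$. If this credit is $0$, the run is blocked. Let $s^d$ be the store $s$ with all credits equal to $d$. The run from $(q,s^d)$ empties the store exactly when the ordinary run from $(q,s)$ does so with ages at most $d$ at level $k$. By Lemma \ref{lem:potential}, applied for $j=k-1,\dots,0$, the run from $(q,s^d)$ is finite.

Let $D_0=\{0,1\}^Q$, and let $D_j$ be the finite set of all maps $\Gamma\times D_{j-1}\to D_{j-1}$. Let $0_0\in D_0$ be the zero map, and $0_j\in D_j$ the constant map with value $0_{j-1}$. We shall interpret each credit $d$ by an element $\sem d\in D_k$. A list of cells of level $j$ is then interpreted in $D_{j-1}$ by
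$$\sem{\gamma[s]\,r}=\sem s(\gamma,\sem r).$$
The empty list is interpreted by $0_{j-1}$ if $j\geq2$, and by the constant map $1$ if $j=1$. The \emph{value} of a configuration $(q,s)$ is $\sem s(q)$.

The value is $1$ if $s$ is empty, and $0$ if $1\leq|\tp(s)|<k$. Suppose that $\tp(s)=\gamma_1\cdots\gamma_k$, that the top credit is $d$, and that $\rho_j$ interprets the list following the top cell of level $j$. Then the value is
$$\sem d(\gamma_k,\rho_k)\cdots(\gamma_1,\rho_1)(q).$$

Put $\sem0=0_k$. Define $\sem{d+1}(\gamma_k,\rho_k)\cdots(\gamma_1,\rho_1)(q)$ to be $0$ if $\delta(q,\gamma_1\cdots\gamma_k)$ is undefined. If this transition is $(\beta,q',\op)$, define it to be $\sigma_1(q')$, where $\sigma_{k+1}=\sem d$ and
$$\sigma_j=\begin{cases}
\rho_j&\text{if }\op=\pop_j,\\
\sigma_{j+1}(h_1,\sigma_{j+1}(h_2,\cdots\sigma_{j+1}(h_l,\rho_j)\cdots))&\text{if }\op=\push_j(h_1\cdots h_l),\\
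\sigma_{j+1}(\gamma_j,\rho_j)&\text{otherwise.}
\end{cases}$$
By construction, moves preserve the value and blocked configurations have value $0$. So the run from $(q,s^d)$ empties the store if and only if $\sem{s^d}(q)=1$.

As $D_k$ is finite, there is a $\kappa$ with $\sem\kappa=\sem d$ for infinitely many $d$. If the ordinary run from $(q,s)$ empties the store, then $\sem{s^d}(q)=1$ for all large $d$. Therefore $\sem{s^\kappa}(q)=1$.\qed
\end{proof}

In $s_w$, the contents of the cells of level $k-1$ have at most $|w|+1$ cells, and the other contents have at most two. By the two lemmas, the ages at level $k-1$ are $O(|w|+1)$, and each further level costs one exponential. This proves the next statement.

\begin{lemma}\label{lem:age3}
In the run from $s_w$, the ages at level $3$ are at most $\kappa$ if $k=3$, and at most $m_{k,c}(|w|)$, for a constant $c$, if $k\geq4$.
\end{lemma}

\subsection{Tables}\label{sub:tables}
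We now put the credits on the cells of level 3 instead of level $k$. We write $U[z]^d$ for such a cell with symbol $U$, content $z$ and credit $d$. A move takes $1$ from the credit of the top cell of level 3 and is blocked if that credit is $0$.

Let $R=\ZZ[\eta]/(\eta^2)$ and $J=Q\times\Gamma\times Q$. For a list $y$ of cells of level 2, define $N(y)\in R^J$ by
$$N(y)_{p,S,q}=\begin{cases}1+t\eta&\text{if the run from $(p,S[y])$ reaches $(q,\varepsilon)$ with cost $t$,}\\0&\text{if it does not reach $(q,\varepsilon)$.}\end{cases}$$
Every entry $\lambda$ of $N(y)$ satisfies $(\lambda^2-\lambda)^2=0$.

Let $X=(X_j)_{j\in J}$ be variables, and let $V\subseteq R[X]$ consist of the polynomials of degree at most $3$ in each variable. This is a free $\ZZ$-module of finite rank. Let $\red:R[X]\to V$ take the remainder modulo the monic polynomials $(X_j^2-X_j)^2$. It does not change the value of a polynomial at any point $N(y)$.

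A \emph{table} is a family $\varphi=(\varphi_T)_{T\in\Gamma}$ with $\varphi_T\in V^J$. We identify it with its vector of coefficients in $\ZZ^r$, where $r$ depends only on the automaton. The table $\varphi$ \emph{represents} a list $x$ of cells of level 3 if
$$N(T[x]\,y)=\varphi_T(N(y))\quad\text{for all $T$ and $y$.}$$
The zero table represents the empty list.

\begin{lemma}\label{lem:tables}
There are maps $\Psi_{U,z,d}:\ZZ^r\to\ZZ^r$ with the following properties.\\
(i) If $\varphi$ represents $x$, then $\Psi_{U,z,d}(\varphi)$ represents $U[z]^d\,x$.\\
(ii) $\Psi_{U,z,0}=0$. The map $\Psi_{U,z,d+1}$ is computed by a finite sequence of ring operations and of calls to maps $\Psi_{U',z',d}$, where $z'$ is $z$ or results from $z$ by one operation. This sequence depends only on $U$ and $\tp(z)$.
\end{lemma}
\begin{proof}
We use induction on $d$. With credit $0$ every run is blocked, so the zero table is correct.

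For credit $d+1$, let $\varphi$ represent $x$. Then $\psi=\Psi_{U,z,d}(\varphi)$ represents $U[z]^dx$. Fix $p,S,q,T$. If $\delta(p,STU\tp(z))$ is undefined, the corresponding entry of the new table is $0$. If the transition is $(\beta,p',\op)$, the entry is $\red((1+\beta\eta)E)$, where $E\in R[X]$ is as follows.
$$\begin{array}{l@{\qquad}l}
\op&E\\ \hline
\pop_1& 1\text{ if }q=p',\text{ and }0\text{ otherwise}\\[2pt]
\push_1(S_1\cdots S_l)&\sum\prod_{i=1}^l\psi_T(X)_{q_{i-1},S_i,q_i},\text{ over all }p'=q_0,q_1,\dots,q_l=q\\[2pt]
\pop_2&X_{p',S,q}\\[2pt]
\push_2(T_1\cdots T_l)&\psi_{T_1}(\cdots\psi_{T_l}(X)\cdots)_{p',S,q}\\[2pt]
\pop_3&\varphi_T(X)_{p',S,q}\\[2pt]
\push_3(U_1\cdots U_l)&\varphi'_T(X)_{p',S,q},\text{ with }\varphi'=\Psi_{U_1,z,d}(\cdots\Psi_{U_l,z,d}(\varphi)\cdots)\\[2pt]
\text{turns $z$ into $z'$}&\varphi'_T(X)_{p',S,q},\text{ with }\varphi'=\Psi_{U,z',d}(\varphi)
\end{array}$$
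The last line covers the operations of level greater than 3. In each line, $E(N(y))$ describes the rest of the run after its first move, by the induction hypothesis. For $\push_1$, the run empties the $l$ cells one after the other. By determinism at most one product is nonzero, and $(1+t\eta)(1+t'\eta)=1+(t+t')\eta$. This proves (i).

The coefficients of the entry are fixed integer polynomials in the coefficients of $\varphi$, $\psi$ and $\varphi'$. This proves (ii).\qed
\end{proof}

Write $s_w=\gamma_1[y_w]$ with $y_w=\gamma_2[x_w]\,\bot[e_{k-2}]$. Give all cells of level 3 the credit $d$ provided by Lemma \ref{lem:age3}. Let $\varphi$ represent $x_w$ and let $\varphi'$ represent $e_{k-2}$. Since $N(\varepsilon)=0$, we obtain
\begin{equation}\label{eq:final}
1+f(w)\eta=\varphi_{\gamma_2}(\varphi'_\bot(0))_{q_0,\gamma_1,q_0}.
\end{equation}

For $k=3$ we have $x_w=w\bot$ and $d=\kappa$. We recover the following known fact \cite{Sen07,Sen23}, which we shall need later.

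\begin{proposition}\label{prop:three}
For $f\in\Sk_3(A)$ there are a vector $v\in\ZZ^r$, polynomial maps $\Psi_a:\ZZ^r\to\ZZ^r$ for $a\in A$, and a polynomial $g$ such that $f(a_1\cdots a_n)=g(\Psi_{a_1}(\cdots\Psi_{a_n}(v)\cdots))$.
\end{proposition}

\paragraph{Proof of $(1)\Rightarrow(3)$.}
Let $k\geq4$, $n=|w|$ and $d=m_{k,c}(n)$. The list $x_w$ has two cells and $e_{k-2}$ has one. By (\ref{eq:final}), three evaluations of maps $\Psi_{U,z,d}$ give $f(w)$. A calculator performs them by the recursion of Lemma \ref{lem:tables}(ii), whose depth is $d$.

Each pending call keeps a bounded number of integers on the stack. It also keeps a record of bounded size on the work tape, holding its return address and the operation applied to $z$. The current $z$ is recomputed from its initial value and the recorded operations whenever $\tp(z)$ is needed.

After at most $d$ operations, every list in $z$ has at most $n+2+bd$ cells. So $z$ has size $O(d)$ if $k=4$, and size polynomial in $d$ if $k\geq5$. The space used is therefore at most $m_{k,c'}(n)$ for some $c'$. For $u=(a-b)/(a'-b')$, compute the four sequences in turn and subtract.\qed

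\subsection{Recursive programs}\label{sub:programs}
A \emph{recursive program} is a finite set of equations $G(X_1,\dots,X_r)=\theta_G$. The term $\theta_G$ is built from the variables, integer constants, $+$, $-$, $\times$, the symbols $G$, and conditionals $\cond(\theta_0,\theta_1,\theta_2)$. A conditional \emph{tests} the value of $\theta_0$. It then evaluates only $\theta_1$ if this value is $0$, and only $\theta_2$ otherwise. Arguments are evaluated before a call.

The \emph{depth} of a call is one more than the greatest depth of the calls made while evaluating its body. A call is \emph{$M$-bounded} if it terminates, has depth at most $M$, and all the values tested during its evaluation are integers in $[0,2^M]$. A procedure returning a tuple abbreviates one procedure for each component. This does not affect depth.

\begin{lemma}\label{lem:turing}
For every Turing machine there are a recursive program and a constant $C$ with the following property. If the machine halts on a tuple of natural numbers written in binary, using $s\geq1$ cells including input and output, then the program returns the same number by a $Cs$-bounded call.
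\end{lemma}
\begin{proof}
By the standard simulation \cite{Min67,FMR68}, a counter machine computes the same number in $2^{O(s)}$ steps with counters at most $2^{O(s)}$. Its configuration is a tuple $y$ made of a state $q\in\NN$ and the counters. Let $\Step(y)$ be the next configuration, halting configurations being fixed. This procedure is not recursive, and it tests only counters and numbers $(q-i)^2$. Put
\begin{align*}
\Iter(e,y)&=\cond\big(e,\ \Step(y),\ \Iter(e-1,\Iter(e-1,y))\big),\\
\Simul(e,y)&=\cond\big((q-q_{\rm halt})^2,\ y,\ \Simul(e+1,\Iter(e,y))\big).
\end{align*}
The call $\Iter(e,y)$ makes $2^e$ steps and has depth $e+O(1)$. So $\Simul(0,y)$ returns the halting configuration, with $e$ and the depth remaining $O(s)$.\qed
\end{proof}

\begin{lemma}\label{lem:calc}
Suppose that a calculator works in space $m=m_{k,c}$. There is a recursive program that returns the final contents of $r_1$ and of $r_2$ on input $w$ by $O(m(|w|))$-bounded calls on the argument $\nu(w)$.
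\end{lemma}
\begin{proof}
Assume that the calculator halts with an empty stack, after $L\leq2^{O(m)}$ steps. Let $h(t)$ be the height of the stack at time $t$, and $\iota(t)$ the instruction executed between times $t$ and $t+1$. These depend only on the control. Thus $L$, $h$ and $\iota$ are computable from $\nu(w)$ and $t$ in space $O(m)$. We pass $\nu(w)$ as an additional argument to all procedures.

Call an interval $[s,t]$ \emph{closed} if $h(s)=h(t)\leq h(i)$ for all $i\in[s,t]$. The registers at time $t$ are then a function $\Run(s,t,y)$ of the registers $y$ at time $s$. We want $\Run(0,L,0)$.

If $s=t$, return $y$. Otherwise let $\mu=\lfloor(s+t)/2\rfloor$. Let $s'$ be the last time in $[s,\mu]$, and $t'$ the first time in $[\mu+1,t]$, at which the height is $h(s)$. The intervals $[s,s']$ and $[t',t]$ are closed and have length at most $(t-s)/2$. Put
$$\Run(s,t,y)=\Run\big(t',t,\Middle(s',t',\Run(s,s',y))\big).$$

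If $t'=s'+1$, then $\iota(s')$ is not a stack instruction, and $\Middle(s',t',y)$ applies it to $y$. Otherwise $\iota(s')$ is some $\push r_i$, the interval $[s'+1,t'-1]$ is closed with height $h(s)+1$, and $\iota(t'-1)$ is some $\pop r_j$. In this case $\Middle(s',t',y)$ is $\Run(s'+1,t'-1,y)$ with its $j$-th component replaced by $y_i$.

The numbers $L$, $s'$, $t'$ and the codes of the instructions are obtained by Lemma \ref{lem:turing}. The remaining tests concern $t-s$, $t'-s'-1$ and squared differences of instruction codes. Registers are never tested.

Along a chain of nested calls to $\Run$, the length $t-s$ never increases and the height $h(s)$ never decreases. Each call at least halves the former or increases the latter. So the depth is $O(\log L+m)=O(m)$.\qed
\end{proof}

\subsection{Removing the tests}\label{sub:tests}
\begin{lemma}\label{lem:tests}
Let $G$ and $H$ be unary symbols of a recursive program. There is a system of substitution relations over $\NN$, containing unary symbols $P_1,\dots,P_4$, with the following property. If $x\in\NN$, the calls $G(x)$ and $H(x)$ are $M$-bounded, and $H(x)\neq0$, then
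$$\frac{G(x)}{H(x)}=\frac{P_1^{(m)}(x)-P_2^{(m)}(x)}{P_3^{(m)}(x)-P_4^{(m)}(x)}\qquad\text{for all }m>2M.$$
\end{lemma}
\begin{proof}
We first allow subtraction and division. The relations
$$B^{(0)}=1,\quad B^{(i+1)}=2B^{(i)},$$
$$W^{(0)}(X)=X+1,\quad W^{(i+1)}(X)=W^{(i)}(X)\,W^{(i)}(X+B^{(i)})$$
give $W^{(i)}(X)=\prod_{j=1}^{2^i}(X+j)$. The polynomial
$$Z_i(X)=W^{(i)}(-X)/W^{(i)}(0)$$
therefore equals $1$ at $0$ and vanishes at $1,2,\dots,2^i$.

For each symbol $K$ of the program put $K^{(0)}=0$. Obtain $K^{(i+1)}$ from $\theta_K$ by replacing each symbol $K'$ by $K'^{(i)}$, and each conditional $\cond(\theta_0,\theta_1,\theta_2)$ by
\begin{equation}\label{eq:if}
Z_i(\theta_0)\,\theta_1+(1-Z_i(\theta_0))\,\theta_2 .
\end{equation}
Every $K^{(i)}$ is a polynomial over $\QQ$, so it has a value at every point.

We claim that if a call $K(y)$ has depth at most $d$ and tests only integers in $[0,2^M]$, then $K^{(i)}(y)=K(y)$ for all $i\geq M+d$. Use induction on $d$, and then on those subterms of $\theta_K$ that the call actually evaluates. The calls among these subterms have depth at most $d-1$, so they are correctly computed at index $i-1$. As $i-1\geq M$, the polynomial $Z_{i-1}$ performs their tests exactly. The branch that the program does not evaluate may receive a meaningless value, but (\ref{eq:if}) multiplies it by $0$. This proves the claim. In particular $G^{(i)}(x)=G(x)$ and $H^{(i)}(x)=H(x)$ for $i\geq2M$.

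Now let a quadruple $(a,b,a',b')\in\NN^4$ with $a'\neq b'$ code the rational number $(a-b)/(a'-b')$. Sums, differences, products, and quotients by a nonzero number are computed on codes by polynomial maps with coefficients in $\NN$. To see this, use the usual formulas for fractions and separate the positive from the negative monomials.

Replace each symbol of arity $r$ by four symbols of arity $4r$. The only divisor in our relations is $W^{(i)}(0)=(2^i)!$, which is nonzero. So the new system is over $\NN$ and maps codes to correct codes. Finally, let $P^{(i+1)}_1(X),\dots,P^{(i+1)}_4(X)$ be the code of the quotient of $G^{(i)}$ by $H^{(i)}$ at the argument $(X,0,1,0)$.\qed
\end{proof}

\paragraph{Proof of $(3)\Rightarrow(2)$.}
By Lemmas \ref{lem:calc} and \ref{lem:tests}, the formula of point 2 holds for every $m\geq C\,m_{k,c}(|w|)$, where $C$ is a constant. Choose $c'$ with $m_{k,c'}\geq C\,m_{k,c}$.\qed

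\subsection{From recurrences to automata}\label{sub:back}
A \emph{$j$-grammar} over a ranked alphabet $\Sigma$ has finitely many nonterminals, each with an arity. For each nonterminal $F$ of arity $r$ and each top word $\tau$ of a $j$-store, it has at most one rule $F(X_1,\dots,X_r)\to\theta$. The term $\theta$ is built from $\Sigma$, the variables, and \emph{calls} $G\at o(\theta_1,\dots,\theta_l)$, where $o$ is a finite sequence of store operations.

For a $j$-store $s$, the term $F\at s$ over $\Sigma$ and $X_1,\dots,X_r$ is defined inductively. It is defined when the rule for $F$ and $\tp(s)$ exists and $G\at{o(s)}$ is defined for each call in this rule. It is then obtained from $\theta$ by interpreting each $G\at o$ as $G\at{o(s)}$. The grammar is \emph{flat} if all its nonterminals have arity $0$.

The next lemma is a form of the correspondence between parameters and pushdowns due to Engelfriet and Vogler \cite{EV86}. We include its short proof.

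\begin{lemma}\label{lem:flat}
Let $F$ be a nonterminal of arity $0$ of a $j$-grammar. There are a flat $(j+1)$-grammar, a nonterminal $E$ and a symbol $\gamma$ such that $E\at{\gamma[s]}=F\at s$ whenever $F\at s$ is defined.
\end{lemma}
\begin{proof}
The symbols of the new outermost level are the old nonterminals and the subterms of the old right-hand sides. The new nonterminals are $E$ and one $E_i$ for each variable $X_i$. We describe the rules by their effect on stores. Below, $\sigma$ is the rest of the store, $a\in\Sigma$, and $\chi$ is a call $G\at o(\theta_1,\dots,\theta_l)$.
\begin{align*}
E\at{G[s]\sigma}&\to E\at{\theta[s]\sigma},\quad\text{where $G\to\theta$ is the rule for $\tp(s)$},\\
E\at{a(\theta_1,\dots,\theta_l)[s]\sigma}&\to a(E\at{\theta_1[s]\sigma},\dots,E\at{\theta_l[s]\sigma}),\\
E\at{\chi[s]\sigma}&\to E\at{G[o(s)]\,\chi[s]\,\sigma},\\
E\at{X_i[s]\sigma}&\to E_i\at\sigma,\\
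E_i\at{\chi[s]\sigma}&\to E\at{\theta_i[s]\sigma}.
\end{align*}
Each change of store is a finite sequence of operations.

Suppose that a subterm $\theta$ yields the term $t$ at $s$, and that $E_i\at\sigma$ is defined for each $X_i$ in $\theta$. Then $E\at{\theta[s]\sigma}$ is $t$ with each $X_i$ replaced by $E_i\at\sigma$. This follows by induction on the height of the definition of $t$, and then on $\theta$. For a call $\chi$, the inner induction gives the terms $E_i\at{\chi[s]\sigma}$, and the outer induction applies to the rule of $G$ at $o(s)$. Now take $\gamma=F$ and $\sigma=\varepsilon$.\qed
\end{proof}

\begin{lemma}\label{lem:three}
Let $F$ be a nonterminal of arity $0$ of a $j$-grammar over $\{0,1,+,\times\}$. There is a $(j+3)$-automaton such that, whenever $F\at s$ is defined, the run from $(q_0,\gamma_1[\gamma_2[\gamma_3[s]]])$ reaches $(q_0,\varepsilon)$ and its cost is the value of $F\at s$. If the grammar is flat, $j+2$ levels suffice.
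\end{lemma}
\begin{proof}
If the grammar is not flat, apply Lemma \ref{lem:flat}. Next give every nonterminal one parameter $X$, and translate each right-hand side $\theta$ into a term $\bar\theta(X)$ by
$$\bar0=0,\quad\bar1=X,\quad\overline{\theta+\theta'}=\bar\theta(X)+\bar\theta'(X),\quad\overline{\theta\times\theta'}=\bar\theta(\bar\theta'(X)),\quad\overline{G\at o}=G\at o(X).$$
A nonterminal of former value $v$ now has value $vX$. Call the initial one with $X=1$ and apply Lemma \ref{lem:flat}. This gives a flat grammar over $\{0,1,+\}$.

Repeat the construction with a unary symbol $\suc$, denoting the successor, and the translation
$$\bar0=X,\quad\bar1=\suc(X),\quad\overline{\theta+\theta'}=\bar\theta(\bar\theta'(X)),\quad\overline{G\at o}=G\at o(X).$$
The value $v$ becomes $v+X$. Call the initial nonterminal with $X=0$ and apply Lemma \ref{lem:flat} again.

The resulting grammar is flat and over $\{0,\suc\}$. Its rules have the form $G\to\suc^l(G'\at o)$ or $G\to\suc^l(0)$. An automaton executes them with the nonterminals as states, making one move of cost $1$ for each $\suc$. Its first move puts a marked cell of level 1 below the initial cell. On reaching $0$, it pops all cells down to and including the marked one, and enters $q_0$.\qed
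\end{proof}

A flat grammar over $\{0,\suc\}$ will be called a \emph{clock}. We may assume that its rules have the form $K\to K'\at o$, $K\to\suc(K'\at o)$ or $K\to0$.

A clock \emph{drives} a system of substitution relations as follows. Take the nonterminals $(P,K)$, with the arity of $P$. To the three forms of rules associate respectively the right-hand sides
\begin{itemize}
\item $(P,K')\at o(X_1,\dots,X_r)$;
\item $\theta_P$, with each symbol $P'$ replaced by $(P',K')\at o$;
\item $\theta^0_P$.
\end{itemize}
If $K\at s=\suc^m(0)$, then $(P,K)\at s=P^{(m)}$.

In particular, clocks on $1$-stores and Lemma \ref{lem:three} show that polynomial recurrences over $\NN$ have level 3, as proved in \cite[Proposition 53]{FS06}.

\paragraph{Proof of $(2)\Rightarrow(1)$.}
The rules $K\at{aw}\to\suc^c(K\at w)$ and $K\at\varepsilon\to\suc^c(0)$ give a clock on $1$-stores with value $c|w|+c$.

Suppose that a clock on $j$-stores has value $m$ at $s$. Let it drive the system $P^{(0)}(X)=\suc(X)$, $P^{(i+1)}(X)=P^{(i)}(P^{(i)}(X))$. Call the result with $X=0$ and apply Lemma \ref{lem:flat}. We obtain a clock on $(j+1)$-stores with value $2^m$ at $\gamma[s]$.

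After $k-4$ such steps we have a clock $K$ on $(k-3)$-stores with value $m_{k,c}(|w|)$ at a store $\gamma_4[\cdots\gamma_{k-1}[w]\cdots]$. For $k=4$ this store is $w$ itself. On the same store, a nonterminal $I$ computes $\nu(w)$ by popping the letters of $w$ and following the recurrence for $\nu$.

Let $K$ drive the system of point 2. The rule that calls $(P_i,K)$ on the argument $I$ yields the value $P_i^{(m)}(\nu(w))$. By Lemma \ref{lem:three}, these four sequences are in $\Sk_k(A)$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Applications}
\subsection{Levels and complexity}
Call $u$ \emph{elementary} if the sign, numerator and denominator of $u(w)$ are computable in time $\exp_j(|w|)$ for some $j$. For sequences $\NN\to\NN$, these are the elementary functions of Kalm\'ar.

\begin{corollary}\label{cor:elem}
Let $k\geq4$.\\
1- If a Turing machine with a write-only output tape prints $u(w)$ as a binary fraction in space $m_{k,c}(|w|)$, then $u\in\Fk_k(A)$.\\
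2- If $u\in\Fk_k(A)$, then the set $\{w\mid u(w)=0\}$ is decidable in space $m_{k+1,c}(|w|)$ for some $c$.\\
3- A sequence belongs to $\bigcup_k\Fk_k(A)$ if and only if it is elementary.
\end{corollary}
\begin{proof}
For point 1, a calculator accumulates the printed digits in $r_1$ and $r_2$ by Horner's rule.

A calculator working in space $m$ makes $L\leq2^{O(m)}$ steps, so its integers have absolute value at most $2^{2^L}$. It can thus be simulated in elementary time. Together with point 1, this gives point 3.

If the final $r_1$ is nonzero, it has at most $2^L$ prime divisors. There are more than $2^L$ primes up to $4^{L+1}$. So $r_1=0$ exactly when $r_1$ vanishes modulo every integer from $2$ to $4^{L+1}$. Running the calculator modulo each of these integers takes space $O(mL)=2^{O(m)}$. This gives point 2.\qed
\end{proof}

\begin{corollary}\label{cor:strict}
For every $k\geq4$, some sequence $\NN\to\{0,1\}$ belongs to $\Fk_{k+1}\setminus\Fk_k$.
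\end{corollary}
\begin{proof}
Let $\mathcal B_k$ be the class of subsets of $\NN$ whose characteristic sequence is in $\Fk_k$. Let $\mathcal C_k$ be the class of subsets for which membership of $n$ is decidable in space $m_{k,c}(n)$ for some $c$. By Corollary \ref{cor:elem},
$$\mathcal C_k\subseteq\mathcal B_k\subseteq\mathcal C_{k+1}\subseteq\mathcal B_{k+1}.$$
Suppose that $\mathcal B_k=\mathcal B_{k+1}$. By the space hierarchy theorem, there is a set $Y\notin\mathcal C_{k+1}$ decidable in some space $m_{k+2,c}$. The set $Y'=\{2^{cn+c}\mid n\in Y\}$ lies in $\mathcal C_{k+1}$, hence in $\mathcal B_k$.

Write $2^{cn+c}$ in unary on the work tape and run the calculator for $Y'$ on it. This computes the characteristic sequence of $Y$ in some space $m_{k+1,c'}(n)$. So $Y\in\mathcal B_{k+1}=\mathcal B_k\subseteq\mathcal C_{k+1}$, a contradiction.\qed
\end{proof}

\subsection{Convolution}
The \emph{convolution} of $u$ and $v$ is $(u*v)(w)=\sum_{w=w'w''}u(w')v(w'')$.

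A \emph{cancelling polynomial} of a sequence $u:\NN\to\QQ$ is a nonzero $P\in\ZZ[Y_0,\dots,Y_d]$ with $P(u(n),\dots,u(n+d))=0$ for all $n$. The notion and the following argument come from \cite{CMPPS20}.

\begin{lemma}\label{lem:cancel}
Let $f_1,\dots,f_t\in\Sk_3$. Suppose that, for all large $n$, $u(n)$ is a fixed quotient of two integer polynomials in $f_1(n),\dots,f_t(n)$, with nonzero denominator. Then $u$ has a cancelling polynomial.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:three}, for $n\geq n_0$ we have $u(n)=(g/g')(\Psi^n(v))$, where $\Psi$ is a polynomial map of $\ZZ^r$ and $g'(\Psi^n(v))\neq0$. The polynomials $g'\circ\Psi^j$ are therefore nonzero. The $r+1$ rational functions $(g/g')\circ\Psi^j$, $0\leq j\leq r$, are algebraically dependent. A relation between them holds at each point $\Psi^n(v)$ with $n\geq n_0$. Multiply it by $\prod_{n<n_0}(Y_0-u(n))$ and clear denominators.\qed
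\end{proof}

\begin{theorem}\label{thm:conv}
1- For every $k\geq4$, the class $\Fk_k(A)$ is closed under convolution.\\
2- There are two sequences of $\Sk_3$ whose convolution is not in $\Fk_3$. So neither $\Sk_3$ nor $\Fk_3$ is closed under convolution.
\end{theorem}
\begin{proof}
For point 1, run the calculators of $u$ and $v$ on the $|w|+1$ factorisations of $w$, and accumulate the sum as a fraction in two further registers. Point 2 follows from Lemma \ref{lem:cancel} and Example \ref{ex:conv} below.\qed
\end{proof}

Bell and Sun call a sequence \emph{dynamical} if it has the form $g(\phi^n(x_0))$, where $\phi$ is a rational self-map of a variety and $g$ is a rational function, both regular along the orbit. They ask whether such sequences are closed under convolution \cite[Question 1]{BS26}. In characteristic zero, Example \ref{ex:conv} shows that they are not.

Indeed, the two factors in that example are dynamical. On the other hand, every dynamical sequence with rational values has a cancelling polynomial. The functions $g\circ\phi^j$, for $j$ up to the dimension of the variety, are regular on an open set containing the orbit. They are algebraically dependent on each irreducible component of this set. Multiply these relations, expand the coefficients in a basis of the ground field over $\QQ$, and keep one nonzero component.

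\subsection{Decision problems}
For a Turing machine $M$, let $h_M(n)$ be $1$ if $M$ halts on the empty tape within $n$ steps, and $0$ otherwise. Corollary \ref{cor:elem} effectively provides $a,b,a',b'\in\Sk_4$ with $h_M=(a-b)/(a'-b')$. If $M$ does not halt, then $a=b$. If it halts, then $a(n)\neq b(n)$ for all large $n$. So equality, and equality from some index on, are undecidable in $\Sk_4$, even with integer indices.

The level minimisation problem of \cite{Sen23} concerns the classes $\Sk_k$ themselves. It requires control of $a$ and $b$ separately, and not only of their difference.

\begin{theorem}\label{thm:min}
1- Given an automaton computing a sequence of $\Sk_4$, it is undecidable whether this sequence belongs to $\Sk_3$.\\
2- For each $k\geq4$, it is undecidable whether a given sequence of $\Fk_{k+1}$ belongs to $\Fk_k$.
\end{theorem}
\begin{proof}
For point 2, take $\chi\in\Fk_{k+1}\setminus\Fk_k$ from Corollary \ref{cor:strict}. By Theorem \ref{thm:main}, the product $h_M\chi$ is effectively in $\Fk_{k+1}$, and $\Fk_k$ is closed under changing finitely many terms. So $h_M\chi\in\Fk_k$ if and only if $M$ does not halt.

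For point 1, we compute with pairs $(a,b)\in\NN^2$ such that $a+b=2^e$. We call $e$ the \emph{exponent} of the pair and $(a-b)/(a+b)$ its \emph{value}. Define
\begin{gather*}
1=(1,0),\qquad-(a,b)=(b,a),\qquad(a,b)\cdot(a',b')=(aa'+bb',\,ab'+ba'),\\
\mean((a,b),(a',b'))=\big(a(a'+b')+a'(a+b),\ b(a'+b')+b'(a+b)\big).
\end{gather*}
On values, these operations act as their names indicate. The exponents of the results are $0$, $e$, $e+e'$ and $e+e'+1$. We write $0$ for $\mean(1,-1)$, $x/2$ for $\mean(x,0)$ and $(x\pm y)/2$ for $\mean(x,\pm y)$. A system of substitution relations over these operations is, componentwise, a system over $\NN$.

Let $M$ be a deterministic two-counter machine, started in state $q_0$ with empty counters. Its halting problem is undecidable \cite{Min67}. Put
$$Z^{(0)}(s,x)=1,\qquad Z^{(i+1)}(s,x)=\tfrac{x-s}2\cdot Z^{(i)}\big(\tfrac s2,\tfrac{x-s}2\big).$$
For $\lambda>0$ and an integer $c$, the value of $Z^{(i)}(\lambda,\lambda c)$ is zero exactly when $1\leq c\leq i$.

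For each state $q$ take a symbol $F_q(s,x_1,x_2,t)$ with $F_q^{(0)}=0$. Let $Y=(\frac s2,\frac{x_1}2,\frac{x_2}2,\frac{t-s}2)$, and obtain $Y_j^\pm$ from $Y$ by replacing $\frac{x_j}2$ by $\frac{x_j\pm s}2$. Define $F_q^{(i+1)}$ to be
\begin{itemize}
\item $1$, if $q$ is halting;
\item $t\cdot F_{q'}^{(i)}(Y_j^+)$, if $q$ increments counter $j$ and goes to $q'$;
\item $t\cdot\mean\big(x_j\cdot F_{q'}^{(i)}(Y_j^-),\ Z^{(i)}(s,x_j)\cdot F_{q''}^{(i)}(Y)\big)$, if $q$ decrements counter $j$ and goes to $q'$ when this counter is positive, and goes to $q''$ otherwise.
\end{itemize}
Finally put
\begin{gather*}
\sigma^{(0)}=1,\quad\sigma^{(i+1)}=\sigma^{(i)}/2,\qquad\xi^{(0)}=0,\quad\xi^{(i+1)}=\mean(\xi^{(i)},\sigma^{(i)}),\\
V^{(0)}(x)=1,\quad V^{(i+1)}(x)=x\cdot V^{(i)}(x),\\
g(n)=F_{q_0}^{(2n+1)}(\sigma^{(n)},0,0,\xi^{(n)}),\qquad g'(n)=g(n)\cdot V^{(n)}(\xi^{(n)}).
\end{gather*}
The values of $\sigma^{(n)}$, $\xi^{(n)}$ and $V^{(n)}(\xi^{(n)})$ are $2^{-n}$, $n2^{-n}$ and $n^n2^{-n^2}$.

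Follow the run of $M$ in the evaluation of $g(n)$. After $l\leq n$ steps the index is $2n+1-l$. The arguments have the values $\lambda(1,c_1,c_2,n-l)$, where $\lambda>0$ and $c_1,c_2\leq l$ are the counters. At a test, exactly one of $x_j$ and $Z^{(2n-l)}(s,x_j)$ is nonzero, and it selects the correct branch. At $l=n$ the factor $t$ vanishes. Hence $g(n)$ has a nonzero value if and only if $M$ halts within $n$ steps.

Write $g=(a,b)$ and $g'=(a',b')$, with exponents $e$ and $e'$. Drive the system by clocks on $1$-stores with values $n$ and $2n+1$. By Lemma \ref{lem:three}, the sequences $2a$ and $2a'$ are effectively in $\Sk_4$.

In the recurrences above, no symbol of the system occurs inside an argument of another. So the exponent of each symbol at index $i$ is an affine function of the exponents of its arguments, and the coefficients of these functions satisfy a linear system of recurrences over $\NN$. Sequences defined by such systems are closed under sums, products and $n\mapsto2n+1$. Thus $e$ and $e'$ are components of such a system. Exponentiating it gives monomial recurrences, so $2^e$ and $2^{e'}$ belong to $\Sk_3$.

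If $M$ does not halt, then $2a=2^e$ and $2a'=2^{e'}$, and both belong to $\Sk_3$. If $M$ halts, then for all large $n$
$$n^n=2^{n^2}\cdot\frac{(2a'(n)-2^{e'(n)})\,2^{e(n)}}{(2a(n)-2^{e(n)})\,2^{e'(n)}}.$$
The sequence $2^{n^2}$ is in $\Sk_3$, and $n^n$ has no cancelling polynomial \cite[proof of Theorem 16]{CMPPS20}. By Lemma \ref{lem:cancel}, one of $2a$ and $2a'$ is not in $\Sk_3$. Two membership queries would therefore decide whether $M$ halts.\qed
\end{proof}

\section{Examples and counter-examples}
\begin{example}
The $n$-th prime, the number of partitions of $n$ and the $n$-th binary digit of $\sqrt2$ can be computed in space $O(n)$. These sequences belong to $\Fk_4$. The number of isomorphism classes of graphs on $n$ vertices can be computed in space polynomial in $n$, so it belongs to $\Fk_5$.
\end{example}

\begin{example}\label{ex:primes}
The characteristic sequence of the primes belongs to $\Fk_4$, but it is not a difference of two sequences of $\Sk_k$ for any $k$.
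\end{example}
\begin{proof}
It suffices to show that every $f\in\Sk_k$ is ultimately periodic modulo every $p$. Let the automaton keep its cost modulo $p$ in its state. In the proof of Lemma \ref{lem:kappa}, interpret the empty list of level 1 by the characteristic map of a set of states. The value of $(q_0,s_w^\kappa)$ then tells whether the run ends in this set. This value depends only on $\sem{w\bot}\in D_{k-1}$, which a finite automaton computes by reading $w$ from right to left.\qed
\end{proof}

\begin{example}\label{ex:conv}
The sequences $n!$ and $2^{2^n}$ satisfy polynomial recurrences over $\NN$, so they belong to $\Sk_3$. Their convolution
$$u(n)=\sum_{i=0}^n(n-i)!\;2^{2^i}$$
belongs to $\Fk_4$ and has no cancelling polynomial.
\end{example}
\begin{proof}
Membership in $\Fk_4$ follows from point 1 of Theorem \ref{thm:conv}. Suppose that $P\in\ZZ[Y_0,\dots,Y_d]$ cancels $u$, and let $D\geq1$ be its degree. Let $g(l)=l!$ for $l\geq0$ and $g(l)=0$ for $l<0$. Put $G(l)=(g(l),\dots,g(l+d))$ and
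$$\Phi_n(t)=P\Big(\sum_{i=0}^{n+d}t^{2^i}G(n-i)\Big)\in\ZZ[t].$$
Then $\Phi_n(2)=P(u(n),\dots,u(n+d))=0$. The sum $H_n$ of the absolute values of the coefficients of $\Phi_n$ is $2^{O(n\log n)}$. Each exponent in $\Phi_n$ is a sum of at most $D$ powers of two, so it has at most $D$ ones in binary.

Fix distinct integers $l_1,\dots,l_D\geq0$ with maximum $l$. For $n>l$ put
$$e=\sum_{j=1}^D2^{n-l_j},\qquad\Delta=2^{n-l-1}.$$
The number $e$ has $D$ ones in binary, the lowest of which has weight $2\Delta$. Every other integer at distance less than $\Delta$ from $e$ has more than $D$ ones. This is clear above $e$. Below $e$, such an integer is $(e-2\Delta)+\rho$ with $\Delta<\rho<2\Delta$, and $\rho$ has at least two ones.

Consequently $\Phi_n=\Phi^-+\lambda t^e+\Phi^+$, where the exponents of $\Phi^-$ are at most $e-\Delta$ and those of $\Phi^+$ are at least $e+\Delta$. Take $n$ so large that $H_n<2^\Delta$. The integer $\Phi^-(2)+\lambda2^e=-\Phi^+(2)$ is divisible by $2^{e+\Delta}$ and has absolute value at most $H_n2^e$, so it is zero. Then $|\lambda|2^e=|\Phi^-(2)|\leq H_n2^{e-\Delta}<2^e$, and hence $\lambda=0$.

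The binary expansion is the only way to write $e$ as a sum of at most $D$ powers of two. Therefore
$$\lambda=D!\;\widetilde P(G(l_1),\dots,G(l_D)),$$
where $\widetilde P$ is the symmetric $D$-linear form associated with the homogeneous part of $P$ of degree $D$. So $\widetilde P$ vanishes on every tuple of vectors $G(l_j)$ with distinct indices $l_j\geq0$.

A nonzero linear form cannot vanish on $G(l)$ for all large $l$, because its last nonzero term dominates the others. Hence the vectors $G(l)$ with $l\geq l_0$ span $\QQ^{d+1}$, for every $l_0$. We can thus choose $D$ bases of $\QQ^{d+1}$ among these vectors, with pairwise disjoint sets of indices. By multilinearity $\widetilde P=0$, which contradicts $\deg P=D$.\qed
\end{proof}

\section{Perspectives}
\subsection{Related works}
The closest earlier technique is that of Boiret, Pi\'orkowski and Schmude \cite{BPS18}. They use the polynomials $\prod_{j\leq m}(X-j)$ to give weight zero to the incorrect runs of a counter machine, and deduce that equivalence is undecidable for polynomial register automata with substitution. Xiao and Sun \cite{XS26} implement this witness in safe recursion schemes of order four, with integers coded by pairs of natural numbers and a shift recurrence for the polynomial. They conclude that tree equivalence of recursion schemes is undecidable.

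Our $Z_i$, and the weights in the proof of Theorem \ref{thm:min}, are variants of these constructions. In both papers the run is supplied from outside, as an input word or a branch, and the point is whether its weight vanishes. Theorem \ref{thm:main} instead produces exact values from the index alone, and it has a converse at the same level.

Engelfriet \cite{Eng91} characterised iterated exponential time classes by iterated pushdown automata with a two-way input and an auxiliary work tape. The automata considered here have neither. The finite interpretation in Lemma \ref{lem:kappa} follows the standard use of finite models for higher-order recursion, as in \cite{Aeh07,SW15}. The tables of \S\ref{sub:tables} are a commutative counterpart of the homomorphisms used in \cite{Sen23}.

\subsection{Open problems}
1- Theorem \ref{thm:main} describes $\Fk_k(A)$. It does not say which of these sequences lie in $\Sk_k(A)$. In particular, we do not know whether $\Sk_k$ itself is closed under convolution for $k\geq4$.

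\smallskip\noindent
2- For sequences of zeros and ones, Corollary \ref{cor:elem} places $\Fk_k$ between two consecutive classes of the exponential space hierarchy. Does it coincide with the smaller one?

\smallskip\noindent
3- Our results do not settle equality for word-valued mappings of level 3. Nor do they settle equality from some index on in $\Sk_3$, which is at least as hard as the Skolem problem \cite{Sen23}.

\begin{thebibliography}{CMPPS20}
\bibitem[Aeh07]{Aeh07} K. Aehlig. A finite semantics of simply-typed lambda terms for infinite runs of automata. \emph{Logical Methods in Computer Science} 3(3), 2007.
\bibitem[BPS18]{BPS18} A. Boiret, R. Pi\'orkowski, J. Schmude. Reducing transducer equivalence to register automata problems solved by ``Hilbert Method''. In \emph{FSTTCS 2018}, article 48.
\bibitem[BS26]{BS26} J. P. Bell, Y. Sun. Dynamical sequences: closure properties and automatic identity proving. arXiv:2602.07576, 2026.
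\bibitem[CMPPS20]{CMPPS20} M. Cadilhac, F. Mazowiecki, C. Paperman, M. Pilipczuk, G. S\'enizergues. On polynomial recursive sequences. In \emph{ICALP 2020}. arXiv:2002.08630.
\bibitem[Dam82]{Dam82} W. Damm. The IO- and OI-hierarchies. \emph{Theoretical Computer Science} 20:95--207, 1982.
\bibitem[Eng91]{Eng91} J. Engelfriet. Iterated stack automata and complexity classes. \emph{Information and Computation} 95:21--75, 1991.
\bibitem[EV86]{EV86} J. Engelfriet, H. Vogler. Pushdown machines for the macro tree transducer. \emph{Theoretical Computer Science} 42:251--368, 1986.
\bibitem[FMR68]{FMR68} P. C. Fischer, A. R. Meyer, A. L. Rosenberg. Counter machines and counter languages. \emph{Mathematical Systems Theory} 2:265--283, 1968.
\bibitem[FMS14]{FMS14} J. Fert\'e, N. Marin, G. S\'enizergues. Word-mappings of level 2. \emph{Theory of Computing Systems} 54:111--148, 2014.
\bibitem[FS06]{FS06} S. Fratani, G. S\'enizergues. Iterated pushdown automata and sequences of rational numbers. \emph{Annals of Pure and Applied Logic} 141:363--411, 2006.
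\bibitem[Gre70]{Gre70} S. Greibach. Full AFLs and nested iterated substitution. \emph{Information and Control} 16:7--35, 1970.
\bibitem[Mas74]{Mas74} A. N. Maslov. The hierarchy of indexed languages of an arbitrary level. \emph{Soviet Mathematics Doklady} 15:1170--1174, 1974.
\bibitem[Min67]{Min67} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem[S\'en07]{Sen07} G. S\'enizergues. Sequences of level $1,2,3,\dots,k,\dots$ In \emph{CSR 2007}, LNCS 4649, pages 24--32.
\bibitem[S\'en23]{Sen23} G. S\'enizergues. Word-mappings of level 3. arXiv preprint, January 2023.
\bibitem[SW15]{SW15} S. Salvati, I. Walukiewicz. Using models to model-check recursive schemes. \emph{Logical Methods in Computer Science} 11(2), 2015.
\bibitem[XS26]{XS26} M. Xiao, Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.
\end{thebibliography}
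\end{document}
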